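\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{goal}[theorem]{Goal}

\newcommand{\bbZ}{{\mathbb Z}}
\def\Log{\operatorname{Log}}
\def\Real{\operatorname{Re}}
\def\Imag{\operatorname{Im}}
\def\arccosh{\operatorname{arccosh}}

\begin{document}

\title[Lehmer's Conjecture for five terms]{The strong form of Lehmer's Conjecture for polynomials with at most five terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Lehmer's number $1.176280\ldots$ is the least Mahler measure
greater than $1$ of an integer polynomial with at most five non-zero
coefficients, whatever its degree and height. We also describe the measures of
such polynomials below $1.324717\ldots$. Those below $1.25$ all occur in degree
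at most $44$, so the published tables already contain them. The only limit point
is $M(x+x^{-1}+y+y^{-1}+1)=1.285734\ldots$, and we give a uniform asymptotic
formula for the distance to it.
\end{abstract}

\maketitle

\section{Introduction}

Let $P(z)$ be a non-zero polynomial with leading coefficient $a$ and roots
$\alpha_{1},\ldots,\alpha_{d}$. Its \emph{Mahler measure} is
\[
M(P)=|a| \prod_{i=1}^{d} \max \{1,|\alpha_{i}|\}.
\]
We write $m(P)=\log M(P)$. By Jensen's formula, $m(P)$ is the mean of $\log|P|$
on the unit circle. The mean on the unit torus defines $m(P)$ for a Laurent
polynomial in several variables.

The \emph{terms} of $P$ are its non-zero monomials, and its \emph{height} is the
largest absolute value of a coefficient. We call $P(z)$ \emph{reciprocal} if
$z^{d}P(1/z)=\pm P(z)$. We call it \emph{primitive} if $P(0) \neq 0$ and it is
not a polynomial in $z^{j}$ for any $j>1$.

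By Kronecker's theorem, $P \in \bbZ[z]$ has $M(P)=1$ only if it is, up to sign, a
product of cyclotomic polynomials and a power of $z$. Lehmer \cite{Le} asked
whether the other integer polynomials can have measure arbitrarily close to $1$.
The smallest value he found, which is still the smallest known, is
$\lambda=M(L)=1.176280\ldots$, where
\[
L(z)=z^{10}+z^{9}-z^{7}-z^{6}-z^{5}-z^{4}-z^{3}+z+1.
\]

Only reciprocal polynomials matter here. Smyth \cite{Sm} showed that if
$P \in \bbZ[z]$ is not reciprocal and $P(0) \neq 0$, then
$M(P) \geq \theta=1.324717\ldots$, the real root of $z^{3}-z-1$.

\subsection{Conjectures}

The expected answer to Lehmer's question, in its strong form, is as follows.

\begin{conjecture}
\label{conj:lehmer}
If $P \in \bbZ[z]$ and $M(P)>1$, then $M(P) \geq \lambda$.
\end{conjecture}

Polynomials with few terms are a natural test of this conjecture, because they
supply many of the known small measures \cite{Mo,BM}. Five terms are enough to
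produce $\lambda$ itself:
\begin{equation}
\label{eq:lehmer5}
\left( z^{2}-z+1 \right) L(z)=z^{12}-z^{7}-z^{6}-z^{5}+1.
\end{equation}
They also produce the second smallest known limit point of measures \cite{Bo2,BM},
\[
\mu=M \left( x+x^{-1}+y+y^{-1}+1 \right)=1.285734\ldots.
\]
Its logarithm is $0.251330\ldots$, which Rogers and Zudilin \cite{RZ} expressed
as an $L$-value of an elliptic curve of conductor $15$.

\begin{goal}
\label{goal}
Prove Conjecture~$\ref{conj:lehmer}$ for polynomials with at most five terms, and
describe their Mahler measures below $\theta$.
\end{goal}

\subsection{Previous Work}

Dobrowolski, Lawton and Schinzel \cite{DLS} gave a lower bound for measures
greater than $1$ that depends only on the number of terms. Dobrowolski \cite{Do}
improved it, but for five terms his general bound exceeds $1$ by less than
$10^{-13}$. He also obtained the bound $\theta$ for four terms. Dobrowolski and
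Smyth \cite{DS} proved that the measures of integer Laurent polynomials with a
bounded number of terms form a closed set.

The evidence for the constant $\lambda$ is computational. Following Boyd
\cite{Bo1}, Mossinghoff \cite{Mo} searched several families, including sparse
polynomials of height $1$ and degree up to $181$. Mossinghoff, Rhin and Wu
\cite{MRW} listed all primitive irreducible integer polynomials of degree at most
$44$ with measure in $(1,1.3)$. Their list shows that
\begin{equation}
\label{eq:MRW}
P \in \bbZ[z], \quad \deg P \leq 44, \quad M(P)>1
\qquad \Longrightarrow \qquad M(P) \geq \lambda.
\end{equation}
El-Serafy and McKee \cite{EM} found, without a bound on the degree, all small
measures of reciprocal polynomials with five coefficients $\pm 1$ that have a
root of modulus at least $1.01$. That condition holds for only finitely many of
these polynomials. To our knowledge, Conjecture~\ref{conj:lehmer} was open for
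five terms even in height $1$.

To treat large degrees, one needs an explicit form of the limit theorem of Boyd
\cite{Bo2} and Lawton \cite{La}. The general error bound in \cite{BGMP} decays too
slowly for this purpose. Precise estimates are known for trinomials, from the
work of Boyd \cite{Bo2}, Duke \cite{Du} and, uniformly in the exponents, Voutier
\cite{Vo}. Condon \cite{Co} obtained asymptotic expansions for most two-variable
polynomials, but his hypothesis excludes the one that defines $\mu$.

\subsection{Results}

We attain both parts of Goal~\ref{goal}.

\begin{theorem}
\label{thm:lehmer}
Let $P$ be a non-zero Laurent polynomial, in any number of variables, with
integer coefficients and at most five terms. If $M(P)>1$, then $M(P) \geq \lambda$.
\end{theorem}

This is best possible, by \eqref{eq:lehmer5}. To describe the other small
measures, let $0<k<n$ be relatively prime integers, let
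$\epsilon,\eta \in \{ \pm 1 \}$, and put
\[
P_{n,k}^{\epsilon,\eta}(z)
=\epsilon \left( z^{2n}+1 \right)+\eta \left( z^{n+k}+z^{n-k} \right)-z^{n}.
\]

\begin{theorem}
\label{thm:spectrum}
{\rm (a)} Let $P \in \bbZ[z]$ be primitive, with at most five terms and
$\deg P>44$. Then $1<M(P)<\theta$ if and only if $P$ is one of the polynomials
$\pm P_{n,k}^{\epsilon,\eta}$. In that case $M(P)>1.25$, and $M(P)>1.28$ if
$\deg P>140$.

{\rm (b)} The measures of the polynomials in $\bbZ[z]$ with at most five terms have
exactly one limit point below $\theta$, namely $\mu$. They approach it from both sides.
\end{theorem}

In particular, the list in \cite{MRW} contains every measure in $(1,1.25]$ of a
polynomial in $\bbZ[z]$ with at most five terms.

Both theorems rest on an estimate that is uniform in $k$. For real $\beta$, put
\[
\Phi(\beta)=\max_{|t| \leq 2\pi/3} \left( b(t)+\beta t \right),
\quad \text{where} \quad
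b(t)=\arccos \left( \tfrac{1}{2}-\cos t \right).
\]
We show in Lemma~\ref{lem:concave} that $\Phi$ is analytic with $\Phi''>0$. Let
$\zeta(s,x)$ denote the Hurwitz zeta function.

\begin{theorem}
\label{thm:estimate}
Put $\Delta=m \left( P_{n,k}^{\epsilon,\eta} \right)-\log \mu$.

{\rm (a)} For all $n,k,\epsilon,\eta$ as above,
\[
|\Delta| \leq \frac{2.65}{n^{3/2}}+\frac{2}{n^{3}}.
\]

{\rm (b)} Define $\tau \in (0,1]$ by
$e^{-2\pi i \tau}=\epsilon^{k}\eta^{n}e^{in\Phi(k/n)}$. Then
\[
\Delta=\frac{4\sqrt{\pi \Phi''(k/n)}}{n^{3/2}} \, \zeta \left( -\tfrac{1}{2},\tau \right)
+O \left( \frac{1}{n^{2}} \right),
\]
with an absolute implied constant.

{\rm (c)} The function $\zeta(-1/2,x)$ has exactly two zeros $x_{1}<x_{2}$ in
$(0,1)$. Fix $\epsilon$ and $\eta$. As $n \rightarrow \infty$, the proportion of
admissible $k$ with $\Delta>0$ tends to $x_{2}-x_{1}$, and the proportion with
$\Delta<0$ tends to $1-(x_{2}-x_{1})$.
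\end{theorem}

Numerically, $x_{2}-x_{1} \approx 0.59$. For $k=1$, an error of order $n^{-3/2}$
was anticipated in \cite{Bo2,Co}.

Two techniques that we use appear in Voutier's work on trinomials \cite{Vo}.
Lemma~\ref{lem:identity} uses the same averaging over roots of unity. For
Theorem~\ref{thm:estimate}(b), we move an oscillatory integral off the real axis
and compare with a model integral, as he does. There are two further difficulties
here.

The first is that our two-variable polynomial vanishes along a curve in the
torus, so the phase has a stationary point. We deal with this by an explicit
bound of van der Corput type for a logarithmically singular integrand
(Lemma~\ref{lem:vdc}).

The second is that the coefficients need not be $\pm 1$. In
Section~\ref{sect:large}, we dispose of the other coefficients by counting roots,
which comes down to intersecting two ellipses.

The only machine computation we rely on is \eqref{eq:MRW}. Our argument does not
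cover six or more terms, where the limiting polynomial has at least three variables.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Reductions}

The measure is unchanged if we multiply by $\pm z^{j}$ or replace $z$ by $z^{j}$
with $j \geq 1$. So consider a primitive $P \in \bbZ[z]$ with at most five terms,
$\deg P>44$ and $1<M(P)<\theta$.

Its leading coefficient is $\pm 1$, and we take it to be $1$. By Smyth's theorem,
$P$ is reciprocal. Theorem~1 of \cite{DS} states that a polynomial with
$\ell \geq 2$ terms has height at most $2^{\ell-2}$ times its measure. Hence $P$
has height at most $10$.

A primitive reciprocal polynomial with at most three terms has degree at most $2$.
So $P$ has four or five terms. Put
\[
F_{c,h}(x,y)=x+x^{-1}+c \left( y+y^{-1} \right)+h.
\]

Suppose that $P$ has five terms. The middle one is fixed by reversal, so
$z^{\deg P}P(1/z)=P(z)$. Therefore
\[
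P(z)=z^{n}F_{c,h} \left( z^{n},z^{k} \right),
\]
with $ch \neq 0$, $0<k<n$, $\gcd(n,k)=1$ and $n \geq 23$. If $|c|=|h|=1$, then
$-hP=P_{n,k}^{\epsilon,\eta}$ with $\epsilon=-h$ and $\eta=-ch$.

Suppose that $P$ has four terms. Then
\[
P(z)=z^{N}+cz^{N-j}+\delta \left( cz^{j}+1 \right),
\]
with $\delta=\pm 1$, $0<j<N/2$ and $\gcd(N,j)=1$. If $|c|=1$, then
$P=(z^{j}+c)(z^{N-j}+\delta c)$ has measure $1$. So $|c| \geq 2$. With $u^{2}=\delta$,
\[
uz^{-N}P \left( z^{2} \right)=F_{c,0} \left( uz^{N},uz^{N-2j} \right).
\]
Dividing $N$ and $N-2j$ by their greatest common divisor, which is $1$ or $2$,
gives relatively prime $n>k>0$ with $n \geq 23$.

In summary, either $P=\pm P_{n,k}^{\epsilon,\eta}$, or
$M(P)=M \left( F_{c,h}(uz^{n},uz^{k}) \right)$ where $|u|=1$, $n \geq 23$ and the
integers $c,h$ satisfy
\begin{equation}
\label{eq:large}
1 \leq |c| \leq 10, \qquad |h| \leq 10, \qquad \max \{ |c|,|h| \} \geq 2.
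\end{equation}

\subsection{Notation}

Throughout, $0<k<n$ are relatively prime and $\Delta$ is as in
Theorem~\ref{thm:estimate}. Define $\vartheta \in \{ 0,\pi \}$ by
$e^{i\vartheta}=\epsilon^{k}\eta^{n}$. We write $\Log$ for the principal logarithm
and $\log^{+}x=\max \{ 0,\log x \}$. Put
\[
g(s)=\log \left| 1-e^{is} \right|=\log |2\sin (s/2)|.
\]
This function is even and $2\pi$-periodic, with mean zero. It is negative for
$|s|<\pi/3$ and positive for $\pi/3<|s|<5\pi/3$. Since $2\sin(s/2) \geq 3s/\pi$ on
$[0,\pi/3]$, we have
\begin{equation}
\label{eq:g-LB}
g(s) \geq -\log^{+} \frac{\pi/3}{|s|} \qquad \text{for $0<|s| \leq 5\pi/3$}.
\end{equation}

\section{The Integral Identity}

We first write $\Delta$ as an oscillatory integral plus a small remainder. We then
show that the phase of this integral is concave.

\begin{lemma}
\label{lem:identity}
We have
\[
\Delta=\frac{1}{\pi n} \int_{-2\pi/3}^{2\pi/3} g \left( nb(t)+kt+\vartheta \right) dt+R,
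\qquad |R| \leq \frac{2}{n^{3}}.
\]
\end{lemma}

\begin{proof}
Let $F=F_{1,-1}$. Changing the signs of $x$ and $y$ shows that $M(F)=\mu$, and
\[
P_{n,k}^{\epsilon,\eta}(z)=z^{n}F(x,y) \quad \text{with} \quad x=\epsilon z^{n}, \quad y=\eta z^{k}.
\]

For $|t| \leq \pi$, we choose a solution $w=w(t)$ of $w+w^{-1}=1-2\cos t$ as follows.
If $|t| \leq 2\pi/3$, let $w=e^{ib(t)}$. Otherwise, let $w=e^{-p(t)}$, where $p(t)>0$
and $\cosh p(t)=1/2-\cos t$. Then $w(-t)=w(t)$, $|w| \leq 1$ and
\[
yF \left( e^{it},y \right)=(y-w) \left( y-w^{-1} \right).
\]
Jensen's formula in $y$ gives
$\log \mu=-\frac{1}{2\pi} \int_{-\pi}^{\pi} \log |w(t)| \, dt$.

Now let $|z|=1$ and write $x=e^{it}$. Multiplying $z$ by the $n$-th roots of unity
fixes $x$. As $\gcd(n,k)=1$, it multiplies $y$ by each $n$-th root of unity exactly
once. Since $y^{n}=e^{i\vartheta}e^{ikt}$ and $e^{i\vartheta}=\pm 1$,
\begin{align*}
\prod_{\omega^{n}=1} |F(x,\omega y)|
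&=\left| y^{n}-w^{n} \right| \left| y^{n}-w^{-n} \right| \\
&=|w|^{-n} \left| 1-e^{i\vartheta}e^{-ikt}w^{n} \right| \left| 1-e^{i\vartheta}e^{ikt}w^{n} \right|.
\end{align*}
Take logarithms, divide by $n$ and average over $z$. The last two factors
contribute equally, by the substitution $t \mapsto -t$. Hence
\[
\Delta=\frac{1}{\pi n} \int_{-\pi}^{\pi} \log \left| 1-e^{i\vartheta}e^{ikt}w(t)^{n} \right| dt.
\]
The range $|t| \leq 2\pi/3$ gives the integral in the lemma. Let $R$ be the
contribution of the remaining range.

Write $|t|=2\pi/3+s$ with $0 \leq s \leq \pi/3$. The function
$\cosh p-1=-1/2-\cos t$ is concave in $s$ and runs from $0$ to $1/2$, so it is at
least $3s/(2\pi)$. Also $p<1$, so $\cosh p-1 \leq (\cosh 1-1)p^{2} \leq 0.544p^{2}$.
Thus $p^{2} \geq 7s/8$. Using $\left| \log |1-\xi| \right| \leq -\log (1-|\xi|)$ for
$|\xi|<1$, we obtain
\[
|R| \leq \frac{2}{\pi n} \sum_{j \geq 1} \frac{1}{j} \int_{0}^{\infty} e^{-jn\sqrt{7s/8}} \, ds
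=\frac{32\zeta(3)}{7\pi n^{3}}<\frac{2}{n^{3}}. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:concave}
For $|t|<2\pi/3$, we have $b''(t) \leq -75/154$. For each real $\beta$, there is a
unique $t_{\beta}$ in this interval with $b'(t_{\beta})=-\beta$. The function $\Phi$
is real analytic, and $\Phi''(\beta)=-1/b''(t_{\beta})>0$.
\end{lemma}

\begin{proof}
On this interval, $v=\cos b$ lies in $[-1/2,1)$, so $b$ is analytic.
Differentiating $\cos t+\cos b=1/2$ twice gives $b'=-\sin t/\sin b$ and
\[
-b''=\frac{(\cos t+\cos b)(1-\cos t\cos b)}{\sin^{3}b}
=\frac{1-v/2+v^{2}}{2(1-v^{2})^{3/2}}.
\]
We have $1-v/2+v^{2} \geq 15/16$ and $(1-v^{2})^{-3/2} \geq 1+3v^{2}/2$. Therefore
\[
-2b'' \geq 1-\frac{v}{2}+\frac{77}{32}v^{2} \geq 1-\frac{2}{77},
\]
which is the first assertion.

The formula for $b'$ shows that it decreases from $+\infty$ to $-\infty$. So
$t_{\beta}$ exists, is unique and is analytic in $\beta$. From
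$\Phi(\beta)=b(t_{\beta})+\beta t_{\beta}$ we get $\Phi'(\beta)=t_{\beta}$, and the
formula for $\Phi''$ follows.
\end{proof}

\section{Estimates for the Oscillatory Integral}

\begin{lemma}
\label{lem:vdc}
Let $\psi$ be a continuous real function on a compact interval $I$. Suppose that
$\psi$ is twice continuously differentiable inside $I$, with
$\psi'' \leq -\gamma<0$, and that $\psi'(t_{0})=0$ at an interior point $t_{0}$. Then
\[
\left| \int_{I} g(\psi(t)) \, dt \right| \leq 8\sqrt{\frac{\pi}{6\gamma}}.
\]
\end{lemma}

\begin{proof}
We show that each side of $t_{0}$ contributes at most half of this bound.

Fix a side and use $s=\psi(t_{0})-\psi(t)$ as the variable. Put
$\rho(s)=1/|\psi'(t)|$ on the range of $s$, and $\rho(s)=0$ for larger $s$. Then
$\rho$ is non-increasing. Since $d(\psi')^{2}/ds=-2\psi'' \geq 2\gamma$,
\begin{equation}
\label{eq:rho}
0 \leq \rho(s) \leq (2\gamma s)^{-1/2}.
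\end{equation}
Choose $a \in [-\pi/3,5\pi/3)$ with $a \equiv \psi(t_{0}) \pmod{2\pi}$. The
contribution of this side is
\[
C=\int_{0}^{\infty} g(s-a)\rho(s) \, ds.
\]

Put $G(\sigma)=\int_{0}^{\sigma} g(s-a) \, ds$. Let
$f_{-}(s)=\log^{+} \left( (\pi/3)/|s-a| \right)$, and let $f_{+}$ be the indicator
function of $[0,2\pi/3]$. We claim that, for all $\sigma \geq 0$,
\begin{equation}
\label{eq:G}
-\int_{0}^{\sigma} f_{-}(s) \, ds \leq G(\sigma) \leq \int_{0}^{\sigma} f_{+}(s) \, ds.
\end{equation}
For $\sigma \leq a+\pi/3$, the lower bound follows from \eqref{eq:g-LB}. It persists
for larger $\sigma$, because $G$ is periodic and attains its minimum at $a+\pi/3$.
For the upper bound, $g \leq 1$ gives $G(\sigma) \leq \sigma$. Also, by \eqref{eq:g-LB},
\[
G(\sigma) \leq \max G-\min G=\int_{-\pi/3}^{\pi/3} |g(s)| \, ds \leq \frac{2\pi}{3}.
\]

For $r>0$, the set $\{ s>0: \rho(s)>r \}$ is an interval with endpoints $0$ and
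$\sigma(r)$, say. By Fubini's theorem, $C=\int_{0}^{\infty} G(\sigma(r)) \, dr$.
Apply \eqref{eq:G}, reverse the order of integration and use \eqref{eq:rho}. This gives
\begin{equation}
\label{eq:C}
-\int_{0}^{\infty} \frac{f_{-}(s)}{\sqrt{s}} \, ds
\leq \sqrt{2\gamma} \, C
\leq \int_{0}^{\infty} \frac{f_{+}(s)}{\sqrt{s}} \, ds=2\sqrt{\frac{2\pi}{3}}.
\end{equation}

The integral on the left equals $\sqrt{\pi/3} \, J(3a/\pi)$, where
\[
J(x)=\int_{0}^{\infty} \log^{+} \frac{1}{|s-x|} \, \frac{ds}{\sqrt{s}}.
\]
If $x \leq 0$, then $J(x) \leq J(0)=4$. If $0 \leq x \leq 1$, write $x=\sinh^{2}u$ with
$u \geq 0$. Substituting $s=r^{2}$, we find
\[
J(x)=-2\int_{0}^{\cosh u} \log \left| r^{2}-\sinh^{2}u \right| dr
=4(\cosh u-u\sinh u) \leq 4,
\]
since the derivative of $\cosh u-u\sinh u$ is $-u\cosh u$. If $x \geq 1$, then
$J(x) \leq J(1)$, because $s^{-1/2}$ is decreasing.

So \eqref{eq:C} yields $\sqrt{2\gamma} \, |C| \leq 4\sqrt{\pi/3}$, as required.
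\end{proof}

For the asymptotic formula, we compare with an exactly quadratic phase. The
corresponding integral can be evaluated.

\begin{lemma}
\label{lem:model}
Let $a$ be real and define $\tau \in (0,1]$ by $e^{-2\pi i\tau}=e^{ia}$. Then
\[
\lim_{X \rightarrow \infty} \int_{0}^{X} g(s-a) \, \frac{ds}{\sqrt{s}}
=(2\pi)^{3/2} \zeta \left( -\tfrac{1}{2},\tau \right).
\]
\end{lemma}

\begin{proof}
The integrand is the real part of $s^{-1/2}\Log \left( 1-e^{i(s-a)} \right)$. This
function is holomorphic for $\Imag s>0$, where its absolute value is at most
$-|s|^{-1/2}\log \left( 1-e^{-\Imag s} \right)$.

Apply Cauchy's theorem to the half-strip $0<\Real s<X$, $\Imag s>0$, indented by
arcs of radius $\delta$ around $0$ and the points of $a+2\pi\bbZ$. Each arc
contributes $O \left( \delta^{1/2}|\log \delta| \right)$, which tends to $0$ with
$\delta$. The side $\Real s=X$ contributes at most $\zeta(2)X^{-1/2}$. So only the
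imaginary axis remains, and the limit equals
\[
\Real \left( e^{i\pi/4} \int_{0}^{\infty} \Log \left( 1-e^{2\pi i\tau}e^{-u} \right) \frac{du}{\sqrt{u}} \right)
=-\sqrt{\pi} \sum_{j \geq 1} \frac{\cos (2\pi j\tau+\pi/4)}{j^{3/2}}.
\]
Termwise integration is justified by absolute convergence. The result now follows
from the case $s=3/2$ of Hurwitz's formula
\begin{equation}
\label{eq:hurwitz}
\zeta(1-s,\tau)=\frac{2\Gamma(s)}{(2\pi)^{s}} \sum_{j \geq 1} \frac{\cos (\pi s/2-2\pi j\tau)}{j^{s}},
\end{equation}
which holds for $s>1$ and $0<\tau \leq 1$.
\end{proof}

\begin{lemma}
\label{lem:asymp}
With $\beta=k/n$ and $\tau$ as in Theorem~$\ref{thm:estimate}${\rm (b)},
\[
\int_{-2\pi/3}^{2\pi/3} g \left( nb(t)+kt+\vartheta \right) dt
=\sqrt{\frac{2\Phi''(\beta)}{n}} \, (2\pi)^{3/2} \zeta \left( -\tfrac{1}{2},\tau \right)
+O \left( \frac{1}{n} \right),
\]
with an absolute implied constant.
\end{lemma}

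\begin{proof}
On each side of $t_{\beta}$, use the variable $s=\Phi(\beta)-b(t)-\beta t$. Let
$\rho_{\pm}(s)=|dt/ds|$, extended by $0$ beyond the range of $s$. With
$a=n\Phi(\beta)+\vartheta$, the integral becomes
\[
\int_{0}^{\infty} g(ns-a) \left( \rho_{+}(s)+\rho_{-}(s) \right) ds.
\]
Write $\rho_{\pm}(s)=\sqrt{\Phi''(\beta)/(2s)}+r_{\pm}(s)$. By Lemma~\ref{lem:model},
the first summands together give the stated main term.

We claim that the total variation of $r_{\pm}$ on $(0,\infty)$ is bounded uniformly
for $0 \leq \beta \leq 1$. Near $t_{\beta}$, we can write $s=\xi^{2}$, where $\xi$ is
analytic in $(t,\beta)$ and $\partial \xi/\partial t=(2\Phi''(\beta))^{-1/2}$ at
$t_{\beta}$. By the inverse function theorem and compactness, there is a $\xi_{0}>0$
such that $t$ is analytic in $(\xi,\beta)$ on $[-\xi_{0},\xi_{0}] \times [0,1]$. Let
$\dot{t}$ denote its derivative in $\xi$. For $s \leq \xi_{0}^{2}$,
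\[
r_{\pm}(s)=\frac{\dot{t}(\pm \sqrt{s})-\dot{t}(0)}{2\sqrt{s}}.
\]
This is analytic in $(\sqrt{s},\beta)$, so its variation there is uniformly bounded.
For $s \geq \xi_{0}^{2}$, the function $r_{\pm}$ is a difference of two non-increasing
functions, which are uniformly bounded by \eqref{eq:rho} and Lemma~\ref{lem:concave}.
This proves the claim.

Finally, $r_{\pm}(s) \rightarrow 0$ as $s \rightarrow \infty$, and $g(ns-a)$ has a
primitive of size $O(1/n)$. Integration by parts shows that $r_{\pm}$ contributes $O(1/n)$.
\end{proof}

\section{Larger Coefficients}
\label{sect:large}

In this section we rule out the coefficients in \eqref{eq:large}. For real $c \neq 0$
and $h$, and for $|u|=|v|=1$, put
\[
Q_{u,v}(z)=F_{c,h} \left( uz^{n},vz^{k} \right).
\]
We need two lower bounds for its measure. The first is obtained by repeated
differentiation, as in \cite{DS}.

\begin{lemma}
\label{lem:deriv}
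We have $M(Q_{u,v}) \geq |c|(k/n)^{2}$.
\end{lemma}

\begin{proof}
Mahler \cite{Ma} proved that $M(f') \leq (\deg f)M(f)$ for every non-constant complex
polynomial $f$. Let $Q=\sum_{j=\ell}^{n} a_{j}z^{j}$ with $\ell<n$ and $a_{n} \neq 0$.
Taking $f=z^{-\ell}Q$, we see that multiplying each $a_{j}$ by $(j-\ell)/(n-\ell)$
does not increase the measure.

Apply this to $Q_{u,v}$ with $\ell=-n$, $-k$ and $0$ in turn. Only the terms in $z^{n}$
and $z^{k}$ survive. The first is unchanged, and the second is multiplied by
\[
\frac{n+k}{2n} \cdot \frac{2k}{n+k} \cdot \frac{k}{n}=\frac{k^{2}}{n^{2}}.
\]
The resulting binomial has measure $\max \{ 1,|c|k^{2}/n^{2} \}$.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $0<q<1$ satisfy
\begin{equation}
\label{eq:q}
|c|q^{n-k}+(1+|c|+|h|)q^{n}<1.
\end{equation}
Put $\nu=1$ if $|c|=1$, and $\nu=2$ otherwise. Then
$M(Q_{u,v}) \geq q^{\nu}M(F_{c,h})$.
\end{lemma}

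\begin{proof}
Put $T=\log (1/q)$. By \eqref{eq:q}, the term $uz^{n}$ exceeds the sum of the others
in absolute value for $|z| \geq e^{T}$. So $Q_{u,v}$ has no zeros there, and the mean
of $\log |Q_{u,v}|$ on $|z|=e^{T}$ is $nT$.

Let $W_{r}(u,v)$ be the winding number of $Q_{u,v}$ along $|z|=e^{r}$. For given
$(u,v)$, it is defined for all but finitely many $r$, and $|W_{r}| \leq n$. By
Jensen's formula,
\[
m(Q_{u,v})=nT-\int_{0}^{T} W_{r}(u,v) \, dr.
\]
The mean of $m(Q_{u,v})$ over all $(u,v)$ is $m(F_{c,h})$. It therefore suffices to
show that, for fixed $r>0$, any two values of $W_{r}$ differ by at most $\nu$.

For real $A$ and $B$ modulo $2\pi$, write
\[
f(A,B)=F_{c,h} \left( e^{nr+iA},e^{kr+iB} \right)=E_{1}(A)-E_{2}(B),
\]
where $E_{1}(A)=2\cosh (nr+iA)$ and $E_{2}(B)=-h-2c\cosh (kr+iB)$. In the coordinates
$X+iY$, the curve $E_{j}$ traces the ellipse $Y^{2}=p_{j}(X)$ once, where
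\begin{align*}
p_{1}(X)&=\tanh^{2}(nr) \left( 4\cosh^{2}(nr)-X^{2} \right), \\
p_{2}(X)&=\tanh^{2}(kr) \left( 4c^{2}\cosh^{2}(kr)-(X+h)^{2} \right).
\end{align*}
So the zeros of $f$ correspond to the common points of the two ellipses.

We claim that there are at most $2\nu$ of these. The quadratic $p_{1}-p_{2}$ is
strictly concave, because $n>k$. It has at most two roots, so there are at most four
common points. Suppose that there are more than two. Let $I_{j}$ be the interval on
which $p_{j} \geq 0$. Then $p_{1}-p_{2}$ has two distinct roots in $I_{2}$. Between them
$p_{1}>p_{2} \geq 0$, while $p_{1} \leq p_{2}=0$ at both endpoints of $I_{2}$. Hence
$I_{1} \subseteq I_{2}$, and so $\cosh (nr) \leq |c|\cosh (kr)$. This is impossible if
$|c|=1$, which proves the claim.

The local degree of $f$ at each zero is $0$ or $\pm 1$. Indeed, the Jacobian is
non-zero at a transverse intersection. At a tangency, write the two arcs as graphs
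of functions $y_{1}$ and $y_{2}$ over the common tangent. In these coordinates, $f$ is
$(s_{1},s_{2}) \mapsto (s_{1}-s_{2},y_{1}(s_{1})-y_{2}(s_{2}))$. Its degree is $\pm 1$ if
$y_{1}-y_{2}$ changes sign, and $0$ otherwise.

Now $W_{r}(u,v)$ is the winding number of $f$ along the closed curve
\[
\phi \mapsto (n\phi+\arg u, \, k\phi+\arg v), \qquad 0 \leq \phi \leq 2\pi.
\]
As $\gcd(n,k)=1$, these curves are the fibres of the map $(A,B) \mapsto nB-kA$ from
the torus to the circle. Move the fibre once around this circle. The winding number
changes only when the fibre crosses zeros of $f$, and then by the sum of their local
degrees, up to sign. Its total variation is thus at most $2\nu$. Since it returns to
its initial value, any two of its values differ by at most $\nu$.
\end{proof}

\begin{lemma}
\label{lem:large}
If $n \geq 23$ and the integers $c,h$ satisfy \eqref{eq:large}, then
$M(Q_{u,v}) \geq \theta$.
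\end{lemma}

\begin{proof}
For any $q \leq 0.814$, we have
\begin{equation}
\label{eq:tail}
(1+|c|+|h|)q^{n} \leq 21 \cdot 0.814^{23}<0.19.
\end{equation}

First let $|c| \geq 2$, and put $q=(\theta/|c|)^{1/2}<0.814$. If $k/n \geq q$, then
Lemma~\ref{lem:deriv} gives the result. Otherwise $n-k>0.186 \cdot 23>4$, so
\[
|c|q^{n-k} \leq |c|q^{5}=\theta q^{3}<0.72.
\]
Together with \eqref{eq:tail}, this gives \eqref{eq:q}. Jensen's formula in $y$ shows
that $M(F_{c,h}) \geq |c|$. Hence $M(Q_{u,v}) \geq q^{2}|c|=\theta$ by
Lemma~\ref{lem:count}.

Now let $|c|=1$, so that $|h| \geq 2$. By \eqref{eq:tail}, condition \eqref{eq:q} holds
with $q=0.81$. Jensen's formula in $x$ gives
\begin{align*}
m(F_{c,h})
&=\frac{1}{\pi} \int_{0}^{\pi} \arccosh \max \left\{ 1,\frac{|h|}{2}+\cos B \right\} dB \\
&\geq \frac{1}{\pi} \int_{0}^{\pi/2} \arccosh (1+\cos B) \, dB.
\end{align*}
For $0 \leq s \leq 1$, we have $\cosh (1.3\sqrt{s})-1 \leq (\cosh 1.3-1)s \leq s$. That is,
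$\arccosh (1+s) \geq 1.3\sqrt{s}$. Therefore
\[
m(F_{c,h}) \geq \frac{1.3}{\pi} \int_{0}^{\pi/2} \sqrt{\cos B} \, dB
=\frac{1.3 \, \Gamma(3/4)}{2\sqrt{\pi} \, \Gamma(5/4)}>0.495.
\]
Lemma~\ref{lem:count} now gives $M(Q_{u,v})>0.81e^{0.495}>1.328>\theta$.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
(a) By Lemma~\ref{lem:concave}, we may apply Lemma~\ref{lem:vdc} to
$\psi(t)=nb(t)+kt+\vartheta$ with $\gamma=75n/154$. With Lemma~\ref{lem:identity}, this gives
\[
|\Delta| \leq \frac{8}{15} \sqrt{\frac{77}{\pi}} \, \frac{1}{n^{3/2}}+\frac{2}{n^{3}}.
\]
The first constant is $2.640\ldots<2.65$.

(b) Substitute Lemma~\ref{lem:asymp} into Lemma~\ref{lem:identity}.

(c) Put $Z(x)=\zeta(-1/2,x)$. By \eqref{eq:hurwitz}, $Z$ extends continuously to $[0,1]$,
has mean zero, and satisfies $Z(0)=Z(1)<0$. It is strictly concave, since
$Z''(x)=-\zeta(3/2,x)/4$. So it has exactly two zeros $x_{1}<x_{2}$, and is positive
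between them and negative outside.

The function $\Phi''$ is bounded above and below by positive constants on $[0,1]$.
Fix $\delta>0$. By part~(b), for large $n$ the sign of $\Delta$ is that of $Z(\tau)$
whenever $\tau$ is at distance at least $\delta$ from $x_{1}$ and $x_{2}$. It is therefore
enough to show that the $\varphi(n)$ values of $\tau$ become equidistributed in $(0,1]$.

Fix $j \geq 1$ and define $\alpha \in \{ 0,\pi \}$ by $e^{i\alpha}=\epsilon$. Up to sign,
the Weyl sum $\sum_{k} e^{-2\pi ij\tau}$ equals
\[
\sum_{\substack{0<k<n \\ \gcd(k,n)=1}} e^{ij(n\Phi(k/n)+\alpha k)}.
\]
We remove the coprimality condition by inclusion--exclusion. For $d \mid n$, the sum
over $k=d\ell$ runs over an interval of length $n/d$, and the second derivative of its
phase in $\ell$ is of order $D=jd^{2}/n$. Van der Corput's estimate
\cite[Theorem~2.2]{GK} bounds it by
\[
O \left( (n/d)D^{1/2}+D^{-1/2} \right)=O \left( \sqrt{jn} \right).
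\]
The number of divisors of $n$ is $n^{o(1)}$ and $\varphi(n)=n^{1-o(1)}$, so the Weyl sum
is $o(\varphi(n))$. Weyl's criterion finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
(a) If $1<M(P)<\theta$, then Section~\ref{sect:prelim} and Lemma~\ref{lem:large} show
that $P=\pm P_{n,k}^{\epsilon,\eta}$.

Conversely, let $P=\pm P_{n,k}^{\epsilon,\eta}$ with $2n>44$. Then $n \geq 23$, and
Theorem~\ref{thm:estimate}(a) gives $|\Delta|<0.025$. As $\log \mu=0.251330\ldots$,
\[
\log 1.25<0.226<m(P)<0.277<\log \theta.
\]
If $2n>140$, then $n \geq 71$ and $|\Delta|<0.00444$. So $m(P)>0.24689$, whereas
$\log 1.28=0.246860\ldots$.

(b) Only finitely many integer polynomials of degree at most $44$ have measure below
$\theta$. By part~(a), all the other measures in $(1,\theta)$ belong to the polynomials
$P_{n,k}^{\epsilon,\eta}$. There are finitely many of these for each $n$, and their
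measures tend to $\mu$ uniformly as $n \rightarrow \infty$, by
Theorem~\ref{thm:estimate}(a). By Theorem~\ref{thm:estimate}(c), for every large $n$
some of these measures are less than $\mu$ and some are greater.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lehmer}]
In one variable, we may assume that $P$ is a primitive polynomial, the case of a single
term being trivial. If $\deg P>44$ and $M(P)>1$, then $M(P)>1.25>\lambda$ by
Theorem~\ref{thm:spectrum}(a). If $\deg P \leq 44$, we apply \eqref{eq:MRW}.

In $\ell$ variables, the theorem of Boyd and Lawton \cite{La} states that
\[
M(P)=\lim_{r \rightarrow \infty} M \left( P \left( z,z^{r},\ldots,z^{r^{\ell-1}} \right) \right).
\]
For large $r$, the Laurent polynomial on the right is non-zero and has at most five
terms. Its measure lies in the closed set $\{ 1 \} \cup [\lambda,\infty)$, and hence so
does $M(P)$.
\end{proof}

\end{document}
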